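\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\forced}{\mathrm{Forced}}

\title{Why PPSZ beats its classical bound: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheder showed that, for every $k\ge 3$, the PPSZ algorithm for $k$-SAT succeeds
with exponentially higher probability than its classical analysis guarantees.
We give a short, self-contained proof of this theorem.

The classical analysis applies Jensen's inequality to the whole random order of
the variables. We hold back the positions of a few variables near the start of
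the order. Given everything else, these variables come last in their critical
clauses independently of one another, so their contribution can be computed
exactly. The improvement is then the inequality $1+p>2^p$ for $0<p<1$.
\end{abstract}

\section{Introduction}

A $k$-CNF formula is a conjunction of clauses, each a disjunction of at most $k$
literals. The $k$-SAT problem asks whether such a formula has a \emph{solution},
that is, a satisfying assignment. A much studied approach is to assign the
variables in random order, deducing a value when this is easy and guessing it
otherwise. It was introduced by Paturi, Pudl\'ak, and Zane~\cite{ppz} and
strengthened to the PPSZ algorithm by Paturi, Pudl\'ak, Saks, and
Zane~\cite{ppsz}.

More than twenty years later, Scheder~\cite{Scheder} discovered that the
original analysis of PPSZ is off by an exponential factor. His proof designs two
non-uniform distributions on orders and weighs, for each, a benefit against a
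damage and an entropy cost. We show that the same conclusion follows from one
conditioning step under the uniform distribution.

\subsection{The algorithm and its classical analysis}

Throughout, $k\ge3$ is fixed, $F$ is a $k$-CNF formula over a set $V$ of $n$
variables, and $\log$ is to base~$2$. Restricting $F$ by a partial assignment
removes the assigned variables from $V$, and no others. We say that $F$
\emph{$w$-implies} a literal if some set of at most $w$ clauses of $F$ implies it.

\paragraph{PPSZ with strength $w$.}
Pick a uniformly random order $\pi$ of $V$ and treat the variables in this order.
If the current formula $w$-implies $x$ or $\bar x$, where $x$ is the current
variable, make that literal true. Otherwise assign $x$ by a fair coin. Restrict
the formula accordingly and move on. The algorithm \emph{succeeds} if it ends
with a solution of $F$.

\begin{definition}
Fix a solution $\alpha$. A set $B\subseteq V\setminus\{x\}$ \emph{forces} $x$ if
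$F$, after $B$ is assigned as in $\alpha$, $w$-implies the literal of $x$ that
$\alpha$ satisfies. We call $x$ \emph{forced} under $\pi$ if the set of its
predecessors forces it, and write $\forced$ for the number of forced variables.
\end{definition}

If $B$ forces $x$, then so does every superset of $B$ in $V\setminus\{x\}$. As
long as PPSZ agrees with $\alpha$, it never deduces a value that contradicts
$\alpha$. Given $\pi$, it therefore outputs $\alpha$ with probability
$2^{-n+\forced}$. If $\alpha$ is the only solution, then
\begin{equation}\label{eq:success}
  \Pr[\text{PPSZ succeeds}]=2^{-n}\,\E\bigl[2^{\forced}\bigr].
\end{equation}
The classical analysis continues with Jensen's inequality,
$\E[2^{\forced}]\ge 2^{\E[\forced]}$, and shows that each variable is forced with
probability at least $s_k-o(1)$ as $w\to\infty$. The constant $s_k$ is defined as
follows. Give the nodes of the infinite rooted $(k-1)$-ary tree independent
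uniform values in $[0,1]$. Remove each node whose value is below that of the
root, along with its subtree. Then $s_k$ is the probability that only finitely
many nodes survive. The resulting bound is $2^{-n(1-s_k)-o(n)}$.

\subsection{Previous improvements}

\paragraph{Several solutions.}
Hertli~\cite{Hertli11} extended the classical bound to all satisfiable formulas.
Scheder and Steinberger~\cite{SS} simplified his proof and showed that gains
carry over from the unique case. We use their result in the following form.

\begin{theorem}[Lifting \cite{SS}]\label{thm:lifting}
Suppose there is an $\epsilon>0$ such that, for all sufficiently large $w$, PPSZ
succeeds with probability at least $2^{-n(1-s_k-\epsilon)}$ on every $k$-CNF
formula with exactly one solution. Then the same holds, with some $\epsilon'>0$
in place of $\epsilon$, on every satisfiable $k$-CNF formula.
\end{theorem}

\paragraph{Modified algorithms.}
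Hertli~\cite{Hertli14} beat the classical bound for Unique-$3$-SAT with a variant
of PPSZ. Hansen, Kaplan, Zamir, and Zwick~\cite{HKZZ} did so for every $k$ by
biasing the guesses. Results on other algorithms, including the recently
announced refutation of the Exponential Time Hypothesis~\cite{ETH}, do not bound
the success probability of PPSZ itself.

\paragraph{The unmodified algorithm.}
To our knowledge, Scheder's is the only earlier proof of an improvement for all
$k$. Jiang and Cai~\cite{JC} refine his method for $k=3$ and import some of his
estimates.

\subsection{Our contribution}

We give a new proof of the main theorem of~\cite{Scheder}.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are $\epsilon_k>0$ and $w_k$ such that PPSZ with any
strength $w\ge w_k$ succeeds with probability at least $2^{-n(1-s_k-\epsilon_k)}$
on every satisfiable $k$-CNF formula with $n$ variables.
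\end{theorem}

In particular, if $w=w(n)$ tends to infinity, as in~\cite{Scheder}, then the bound
holds for all large $n$.

\paragraph{Comparison to Scheder's proof.}
Both proofs treat formulas with a unique solution and then apply
Theorem~\ref{thm:lifting}. For the unique case, \cite{Scheder} separates formulas
by the in-degrees in a graph of critical clauses. If many arcs enter variables of
high in-degree, those variables are moved forward. If not, it packs disjoint
clauses and correlates the positions of two variables in each. Either change costs
Kullback--Leibler divergence, and its effect on all other variables has to be
traced through their critical clause trees. We need no change of measure, no
degree condition, no packing and no operations on trees. The classical bound
enters only under the uniform order. The step that replaces all of this is
Lemma~\ref{lem:ordinary}.

\paragraph{Borrowed ideas.}
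Section~\ref{sec:classical} is the argument of~\cite{ppsz}, phrased as an
induction. Splitting off a short initial segment of the order, and using the
classical bound on the rest, goes back to Hertli~\cite{Hertli14}. Li and
Scheder~\cite{LS} use a similar split. Both papers change the algorithm on that
segment. The correlations in~\cite{Scheder} are also confined to an initial
segment. That a short or a second critical clause raises the forcing probability
is known from~\cite{Hertli14,HKZZ,Scheder}. Section~\ref{sec:privileged} is a
reduced version of the treatment of ``privileged'' variables in~\cite{Scheder},
and we keep the name.

\subsection{The case $k=3$}

For Unique-$3$-SAT, much finer calculations lower the base of the running time
from about $1.307032$ to $1.306973$~\cite{SchederECCC} and
$1.306970$~\cite{JC}. These numerical bounds are separate from
Theorem~\ref{thm:main}. We do not recover them, and we do not optimize
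$\epsilon_k$.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the idea, Section~\ref{sec:classical} proves
the classical bound, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Theorem~\ref{thm:lifting} is only quoted in~\cite{Scheder}. For completeness we
prove it in Appendix~\ref{app:lifting}. Apart from textbook facts, the one result
we take on trust is Harris's inequality~\cite{Harris,BLM}: \emph{events determined
by finitely many independent real random variables, and all monotone in the same
direction in each of them, satisfy $\Pr[\bigcap_i E_i]\ge\prod_i\Pr[E_i]$.}

\section{Overview of the method}\label{sec:overview}

Let $k=3$ and let $(1,\dots,1)$ be the only solution. Every variable $x$ then has
a \emph{critical clause}, typically of the form $(x\vee\bar y\vee\bar z)$, and $x$
is forced if it comes after $y$ and $z$. Suppose that we know where $y$ and $z$
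are, and that $x$ follows them with probability $p$. Jensen's inequality credits
this event with a factor $2^p$ in \eqref{eq:success}, whereas its true worth is
$1+p$. We want to collect the difference for a linear number of variables at once.

The obstacle is that moving $x$ may change whether other variables are forced. So
we move $x$ only within the first $\rho$-fraction of the order, for a small
constant $\rho$. The later variables cannot notice this. The early variables can,
but very few of them are forced anyway. The classical bound counts
$(\rho^3/3+O(\rho^4))n$ forced early variables, and the leading term comes from
critical clauses that lie entirely in the early segment. We discard such a clause
if one of its negated variables also has its critical clause there. If the
critical clauses have distinct variable sets, this requires four early variables,
so we discard only $O(\rho^4)n$ clauses on average. The remaining clauses
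contribute independent factors $1+p$. We gain order $\rho^3n$ and lose order
$\rho^4n$.

Distinctness matters. A parity constraint on three variables provides three
critical clauses on the same set, and they force exactly one variable in every
order. But flipping two of the three variables keeps the parity, so $F$ must
contain a further clause that forbids this flip. That clause raises the forcing
probability above $s_3$, and then Jensen's inequality is good enough.

\section{Frozen variables and the classical bound}\label{sec:classical}

From now on $\pi$ gives each variable an independent uniform \emph{position}
$\pi(x)\in[0,1]$, and the order is by increasing position. Constants hidden in
$O(\cdot)$ depend only on $k$.

In the tree experiment that defines $s_k$, let $q_h(r)$ be the probability that no
node of depth $h$ survives, given that the root has value $r$. Then
\[
  q_0(r)=0,\qquad q_{h+1}(r)=\bigl(r+(1-r)q_h(r)\bigr)^{k-1}.
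\]
As $h\to\infty$, $q_h(r)$ increases to a limit $Q_r$, and
$s_{k,h}:=\int_0^1q_h(r)\,dr$ increases to $s_k=\int_0^1Q_r\,dr$.

\begin{proposition}\label{prop:Q}
We have $Q_r\le r^{k-1}+O(r^{2k-3})$ for $r\le 1/2$, and $s_k\le2/3$.
\end{proposition}

\begin{proof}
Let $r\le1/2$. If $q_h(r)\le(2r)^{k-1}$, then
$r+(1-r)q_h(r)\le r+4r^2(1-r)\le 2r$, so $q_{h+1}(r)\le(2r)^{k-1}$. By induction,
$Q_r\le(2r)^{k-1}\le4r^2$. Hence $s_k\le\int_0^{1/2}4r^2\,dr+1/2=2/3$, and
\[
  Q_r\le(r+Q_r)^{k-1}\le r^{k-1}\bigl(1+2^{k-1}r^{k-2}\bigr)^{k-1}
  =r^{k-1}+O(r^{2k-3}).\qedhere
\]
\end{proof}

A variable of a satisfiable formula is \emph{frozen} if it has the same value in
all solutions, and \emph{liquid} otherwise. Whenever a solution $\alpha$ is fixed,
we rename literals so that $\alpha=(1,\dots,1)$.

\begin{lemma}[\cite{ppsz}]\label{lem:classical}
Let $w\ge k^h$, let $\alpha$ be a solution of $F$, and let $x$ be frozen. Then
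$\Pr[x\text{ is forced}\mid\pi(x)=r]\ge q_h(r)$ for all $r\in[0,1]$.
\end{lemma}

\begin{proof}
The set $B$ of predecessors of $x$ contains each other variable independently with
probability $r$. Call a set $Z\subseteq V$ with $x\in Z$ \emph{$j$-refuted} if $F$
has a set of at most $k^j$ clauses that is violated by every assignment that is
$0$ on $Z$ and $1$ on $B\setminus Z$. This event is increasing in $B$ and depends
only on $B\setminus Z$. If $\{x\}$ is $h$-refuted, then $B$ forces $x$. So it
suffices to show that each $Z$ is $j$-refuted with probability at least $q_j(r)$.
For $j=0$ there is nothing to prove.

For the step to $j+1$, note that the assignment that is $0$ exactly on $Z$
violates some clause $C$, because $x$ is frozen. The unnegated variables of $C$
lie in $Z$, and there is at least one since $\alpha$ satisfies $C$. So the set $M$
of negated variables has size at most $k-1$, and it is disjoint from $Z$. For
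$y\in M$, let $E_y$ be the event that $y\in B$ or $Z\cup\{y\}$ is $j$-refuted. The
two alternatives are independent, so $\Pr[E_y]\ge r+(1-r)q_j(r)$. By Harris's
inequality, all $E_y$ hold with probability at least $q_{j+1}(r)$.

If they do, take $C$ together with the clauses that refute $Z\cup\{y\}$ for
$y\in M\setminus B$. These are at most $1+(k-1)k^j\le k^{j+1}$ clauses. An
assignment that is $0$ on $Z$ and $1$ on $B\setminus Z$ either violates $C$, or
sets some $y\in M\setminus B$ to $0$ and violates the clauses chosen for $y$. Thus
$Z$ is $(j+1)$-refuted.
\end{proof}

\section{The exponential gain}\label{sec:main}

In this section $\alpha=(1,\dots,1)$ is the only solution of $F$, and $w\ge k^h$
for some $h\ge1$. For each variable $x$, fix a clause that is violated when $x$
alone is flipped. This \emph{critical clause} has the form
$x\vee\bigvee_{y\in N_x}\bar y$ with $|N_x|\le k-1$ and $x\notin N_x$. The set
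$N_x$ forces $x$. Put $S_x:=N_x\cup\{x\}$.

\subsection{Privileged variables: the mean is already larger}\label{sec:privileged}

\begin{definition}
A variable $x$ is \emph{privileged} if
\[
  \Pr[x\text{ is forced}\mid\pi(x)=r]\ \ge\ \phi(r):=r^{k-1}+(1-r)r^{2k-4}
  \qquad\text{for all }r\in[0,1].
\]
Otherwise it is \emph{ordinary}. Let $U$ be the set of ordinary variables.
\end{definition}

\begin{lemma}\label{lem:privileged}
There is an $a>0$, depending only on $k$, such that
$\log\E[2^{\forced}]\ge s_{k,h}\,n+a\,(n-|U|)$.
\end{lemma}

\begin{proof}
Put $a:=\int_0^1\max\{0,\phi(r)-Q_r\}\,dr$. By Proposition~\ref{prop:Q},
$\phi(r)-Q_r\ge r^{2k-4}-O(r^{2k-3})$ for small $r$, so $a>0$. By
Lemma~\ref{lem:classical}, every variable is forced with probability at least
$s_{k,h}$. A privileged one is forced with probability at least
$\int_0^1\max\{q_h(r),\phi(r)\}\,dr\ge s_{k,h}+a$, as $q_h(r)\le Q_r$. Now apply
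Jensen's inequality.
\end{proof}

We need only one fact about the ordinary variables.

\begin{lemma}\label{lem:distinct}
The sets $S_x$, $x\in U$, have size $k$ and are pairwise distinct.
\end{lemma}

\begin{proof}
If $|N_x|\le k-2$, then $x$ is forced at position $r$ with probability at least
$r^{k-2}=r^{k-1}+(1-r)r^{k-2}\ge\phi(r)$, so $x$ is privileged.

Now let $S_x=S_y$ with $x\ne y$. We show that $x$ or $y$ is privileged. Flipping
both $x$ and $y$ in $\alpha$ violates some clause $C$. The set $M$ of negated
variables of $C$ avoids $x$ and $y$. The unnegated variables form a nonempty
subset of $\{x,y\}$, and by symmetry we may assume that it contains $x$.
\begin{itemize}
\item If it is $\{x\}$, put $B:=M$. Then $|B|\le k-1\le 2k-4$, and setting $B$ to
  $1$ turns $C$ into $(x)$.
\item If it is $\{x,y\}$, put $B:=M\cup(N_x\setminus\{y\})$. Then $|B|\le2(k-2)$,
  and setting $B$ to $1$ turns $C$ into $(x\vee y)$ and the critical clause of $x$
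  into $(x\vee\bar y)$.
\end{itemize}
Either way $B$ forces $x$, $|B|\le2k-4$, and $y\in N_x\setminus B$. The events
``all of $N_x$ precedes $x$'' and ``all of $B$ precedes $x$, but $y$ does not''
are disjoint, and each makes $x$ forced. Given $\pi(x)=r$, their probabilities add
up to at least $\phi(r)$.
\end{proof}

\subsection{Ordinary variables: Jensen's inequality is not tight}

Let $p$ be one minus the maximum of $k-1$ independent uniform numbers in $[0,1]$.
Since $\log(1+p)>p$ for $0<p<1$,
\[
  g:=\E[\log(1+p)]\ >\ \E[p]=\frac1k .
\]

\begin{lemma}\label{lem:ordinary}
There is a constant $c$, depending only on $k$, such that for all $0<\rho\le1/2$,
\[
  \log\E\bigl[2^{\forced}\bigr]\ \ge\
  s_{k,h}\,n+\rho^k\Bigl(g\,|U|-\frac nk-c\rho n\Bigr).
\]
\end{lemma}

\begin{proof}
Let $A:=\{x:\pi(x)<\rho\}$ be the set of early variables. Call $x$ \emph{active}
if $x\in U$ and $S_x\subseteq A$. Let $I$ be the set of active variables $x$ for
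which $N_x$ contains no active variable. Then $I$ is a subset of $A$ that is
determined by $A$, and $N_x\subseteq A\setminus I$ for every $x\in I$.

Reveal $A$, and then the positions of all variables outside $I$. The positions of
the variables in $I$ are still independent and uniform in $[0,\rho)$. The number
$L$ of forced variables outside $A$ is already determined, because each of them
comes after all of $I$. A variable $x\in I$ is forced if it comes after all of
$N_x$. The positions in $N_x$ have been revealed, so these events are
conditionally independent, with probabilities
\[
  p_x:=1-\max_{y\in N_x}\pi(y)/\rho .
\]
The conditional expectation of $2^{\forced}$ is therefore at least
$2^L\prod_{x\in I}(1+p_x)$. Only now do we apply Jensen's inequality:
\begin{equation}\label{eq:key}
  \log\E\bigl[2^{\forced}\bigr]\ \ge\ \E[L]+\E\Bigl[\sum_{x\in I}\log(1+p_x)\Bigr]
  \ =\ \E[L]+g\,\E[|I|].
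\end{equation}
The equality holds because, given $A$ alone, each $p_x$ with $x\in I$ is
distributed like $p$.

It remains to bound the two expectations. By Lemma~\ref{lem:classical} and
Proposition~\ref{prop:Q}, and since $2k-2\ge k+1$,
\[
  \E[L]\ \ge\ n\int_\rho^1q_h(r)\,dr\ \ge\ n\Bigl(s_{k,h}-\int_0^\rho Q_r\,dr\Bigr)
  \ \ge\ n\Bigl(s_{k,h}-\frac{\rho^k}{k}-O(\rho^{k+1})\Bigr).
\]
By Lemma~\ref{lem:distinct}, an ordinary variable is active with probability
$\rho^k$, and two distinct ones are both active with probability at most
$\rho^{k+1}$. A union bound over $N_x$ gives
\[
  \E[|I|]\ \ge\ |U|\bigl(\rho^k-(k-1)\rho^{k+1}\bigr).
\]
Substituting both bounds into \eqref{eq:key} proves the lemma.
\end{proof}

\subsection{Combining the two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $g>1/k$, we can choose $\tau,\rho\in(0,1/2]$ so small that
$b:=g(1-\tau)-1/k-c\rho>0$. Put $\epsilon:=\frac12\min\{a\tau,\,b\rho^k\}$, and
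choose $h\ge1$ with $s_{k,h}\ge s_k-\epsilon$. All these numbers depend only
on~$k$.

Let $w\ge k^h$ and let $F$ have exactly one solution. If $|U|\le(1-\tau)n$ we use
Lemma~\ref{lem:privileged}, and otherwise Lemma~\ref{lem:ordinary}. In both cases
\[
  \log\E\bigl[2^{\forced}\bigr]\ \ge\ (s_{k,h}+2\epsilon)\,n\ \ge\ (s_k+\epsilon)\,n .
\]
By \eqref{eq:success}, PPSZ succeeds with probability at least
$2^{-n(1-s_k-\epsilon)}$. Theorem~\ref{thm:lifting} extends this, with a smaller
positive $\epsilon$, to all satisfiable formulas.
\end{proof}

\appendix
\section{Proof of the lifting theorem}\label{app:lifting}

This appendix contains no new idea. It condenses the argument of Scheder and
Steinberger~\cite{SS}, which builds on Hertli's~\cite{Hertli11}. Let $F$ be
satisfiable and $w\ge k^h$.

A \emph{run} is a list $\ell_1,\dots,\ell_n$ of the literals of a solution, in some
order. It specifies a solution and an order, and hence which variables are forced.
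Let $F_i$ be $F$ with $\ell_1,\dots,\ell_{i-1}$ made true. It has $m_i:=n-i+1$
variables, of which $\lambda_i$, say, are liquid. Exactly $m_i+\lambda_i$ literals
over these variables can be made true while keeping $F_i$ satisfiable. A
\emph{random run} picks each $\ell_i$ uniformly among them. Let $\Lambda$ be the
number of steps $i$ at which the variable of $\ell_i$ is liquid in $F_i$.

\begin{lemma}\label{lem:run}
A variable $x$ that is frozen in $F$ is forced in a random run with probability at
least $s_{k,h}$.
\end{lemma}

\begin{proof}
Give the $2n$ literals independent uniform times $t(\ell)\in[0,1]$ and scan them in
order of time. Accept a literal if it is consistent with $F$ and the literals
accepted so far. A rejected literal never becomes consistent again, so the next
literal to be accepted is always uniform among the $m_i+\lambda_i$ candidates.
Thus the accepted literals form a random run.

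Fix a solution, say $\alpha=(1,\dots,1)$, and let $E_\alpha$ be the event that the
run yields $\alpha$. No positive literal is rejected until a negative one has been
accepted. So $E_\alpha$ holds if and only if
\[
  F\wedge\bar y\wedge\bigwedge_{z\in V:\ t(z)<t(\bar y)}z
  \quad\text{is unsatisfiable for every }y\in V.
\]
This condition does not depend on $t(x)$, because $F$ implies $x$. It is preserved
when a positive literal moves earlier or a negative one moves later. Given
$t(x)=r$, the event $D$ that $\{z\in V:t(z)<r\}$ forces $x$ with respect to
$\alpha$ is preserved by the same moves. Harris's inequality and
Lemma~\ref{lem:classical} give
$\Pr[E_\alpha\cap D\mid t(x)=r]\ge\Pr[E_\alpha]\,q_h(r)$. On $E_\alpha\cap D$, the
variable $x$ is forced in the run. Integrate over $r$ and sum over~$\alpha$.
\end{proof}

\begin{lemma}\label{lem:liquid}
$\log\Pr[\text{PPSZ succeeds}]\ge-n+s_{k,h}\,n+\E[\Lambda]/20$, where the
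expectation is over a random run.
\end{lemma}

\begin{proof}
PPSZ follows a given run with probability $2^{-n+\forced}\prod_i1/m_i$, and the
random run equals it with probability $\prod_i1/(m_i+\lambda_i)$. Summing over all
runs and applying Jensen's inequality,
\begin{align*}
  \log\Pr[\text{PPSZ succeeds}]
  &=\log\E\Bigl[2^{-n+\forced}\prod_i\Bigl(1+\frac{\lambda_i}{m_i}\Bigr)\Bigr]\\
  &\ge-n+\E[\forced]+\sum_i\E\Bigl[\log\Bigl(1+\frac{\lambda_i}{m_i}\Bigr)\Bigr].
\end{align*}
Given the past, step $i$ picks a liquid variable with probability
$2\lambda_i/(m_i+\lambda_i)$. Since
$\ln(1+\lambda_i/m_i)\ge\lambda_i/(m_i+\lambda_i)$, the last sum is at least
$\E[\Lambda]/(2\ln2)$.

Next, fix a variable $x$ and stop the run at the first $i$, if there is one, for
which $x$ is a frozen variable of $F_i$. The remainder is a random run of $F_i$, to
which Lemma~\ref{lem:run} applies. Hence $x$ is forced with probability at least
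$s_{k,h}\Pr[x\text{ is frozen when it is picked}]$. Summing over $x$ gives
$\E[\forced]\ge s_{k,h}(n-\E[\Lambda])$. Finally,
$1/(2\ln2)-s_{k,h}\ge0.72-2/3>1/20$ by Proposition~\ref{prop:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
We may assume $\epsilon\le1/3$, so that $s_k+\epsilon\le1$. Let $H$ be the binary
entropy function. Choose $\delta\in(0,1/2)$ with $H(\delta)+\delta\le\epsilon/2$,
and $h$ with $s_{k,h}\ge s_k-\delta/40$. Let $w\ge k^h$ be large enough for the
hypothesis to hold. We claim that $\epsilon':=\delta/40$ works. If
$\E[\Lambda]\ge\delta n$, this follows from Lemma~\ref{lem:liquid}.

Otherwise some run has $\Lambda=d\le\delta n$. Let $R$ consist of its $d$ literals
whose variables were liquid when picked. Every other literal of the run is implied
by $F$ and the earlier ones. Making $R$ true therefore leaves a formula with $n-d$
variables and exactly one solution. With probability
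$\binom nd^{-1}\ge2^{-H(\delta)n}$, PPSZ treats the variables of $R$ first. It then
makes $R$ true with probability at least $2^{-d}$, and continues as PPSZ on the
remaining formula. By the hypothesis,
\begin{align*}
  \log\Pr[\text{PPSZ succeeds}]
  &\ge-H(\delta)n-d-(n-d)(1-s_k-\epsilon)\\
  &\ge-n\bigl(1-s_k-\epsilon+H(\delta)+\delta\bigr)\ \ge\ -n(1-s_k-\epsilon').\qedhere
\end{align*}
\end{proof}

\end{document}
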